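\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sz}{\mathsf{z}}

\title[Gradient flows and mirrors of blowups]{Gradient flows and SYZ mirror
symmetry for blowups of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abouzaid, Auroux and Katzarkov which
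identifies the SYZ mirror of the blowup of $V\times\C$ along $H\times 0$,
where $H$ is a hypersurface in a toric variety $V$. The Lagrangian torus
fibration is obtained from two explicit gradient flows. This removes the
smoothing of the reduced spaces, the inductions over toric strata and the
singular estimates of the original argument. All wall-crossing maps are read
off from one auxiliary affine variety.
\end{abstract}

\maketitle

\section{Introduction}

The Strominger--Yau--Zaslow conjecture \cite{SYZ} proposes to build the mirror
of a K\"ahler manifold out of a fibration by Lagrangian tori. In its
Floer-theoretic form, a point of the mirror is a fiber with a rank one local
system, and the holomorphic discs which cross an anticanonical divisor define a
superpotential \cite{Au1}. Abouzaid, Auroux and Katzarkov \cite{AAK} brought
hypersurfaces of general type within reach of this method by replacing a
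hypersurface with a blowup along it. They work with the following notion,
which we spell out in Section~\ref{s:syz}.

\begin{definition}[{\cite[Definition 1.2]{AAK}}]\label{def:syz}
A Landau--Ginzburg model $(Y,W)$ is {\em SYZ mirror} to a K\"ahler manifold
$X$ if some dense open subset $X^0\subset X$ has a Lagrangian torus fibration
$\pi$ for which:
\begin{enumerate}
\item the objects of the Fukaya category of $X^0$ supported on fibers of $\pi$
lie in a moduli space of unobstructed torus-like objects, of which $Y$ is a
completion;
\item on these objects, $W$ is the superpotential that arises on passing from
$X^0$ to $X$.
\end{enumerate}
\end{definition}

The longest part of their proof is the construction of $\pi$. The blowup
carries a circle action whose reduced spaces are copies of a toric variety,
and one wants to make the reduced forms toric by Moser's argument. There are
two obstacles: the Moser flow need not preserve the toric divisors, and one of
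the reduced forms is singular. In \cite[Appendix B]{AAK} the forms are
smoothed and then averaged. Each of the two resulting flows is corrected by an
induction over the toric strata, and one of these inductions requires
anisotropic estimates on higher derivatives near the singularity. Our purpose
is to show that all of this can be avoided.

\subsection{Statement of the results}

Let $H=f^{-1}(0)$ be a smooth nearly tropical hypersurface in a toric K\"ahler
manifold $V$ of dimension $n$, compact or not. Let $X$ be the blowup of
$V\times\C$ along $H\times0$, with an $S^1$-invariant K\"ahler form giving
small area $\epsilon$ to the exceptional fibers (\S\ref{ss:blowup}). Let $Y$
be the toric variety determined by the tropicalization of $f$, and let
$Y^0\subset Y$ and $W_0$ be as in \S\ref{ss:mirror}.

\begin{assumption}\label{ass:pos}
Each rational curve $C\subset V$ satisfies $c_1(V)\cdot C>\max(0,H\cdot C)$.
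\end{assumption}

\begin{theorem}[{\cite[Theorem 1.5]{AAK}}]\label{thm:main}
If Assumption \ref{ass:pos} holds, then $X$ has $(Y^0,W_0)$ as an SYZ mirror.
\end{theorem}

We use the same open subset as \cite{AAK}, the conic bundle
$X^0=\{yz=f(x)\}\subset(\C^*)^n\times\C^2$. So we also recover the following
statement, which does not need Assumption \ref{ass:pos}.

\begin{theorem}[{\cite[Theorem 1.7]{AAK}}]\label{thm:conic}
The conic bundle $X^0$ has $Y^0$ as an SYZ mirror.
\end{theorem}

The K\"ahler form on $X$ depends on a Hermitian metric and a cut-off function.
For compact $V$ we allow every choice allowed in \cite{AAK}. For noncompact
$V$, a Moser argument needs some control of these choices at infinity. In
\cite{AAK} they are taken to be suitable, and completeness of the flows is
left to the reader. We make the requirement explicit as a quadratic growth
bound \eqref{eq:growth}, and claim nothing for choices that violate it. No
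triple $(V,\omega_V,H)$ is excluded by this (Remark~\ref{rmk:growth}).

The proof rests on two observations. First, a gradient flow replaces the
K\"ahler form on $X^0$ by one for which the toric divisors are infinitely far
away. Its completeness follows from a one-line differential inequality, and
afterwards there are no divisors to preserve. Second, the straight line from
the reduced forms to toric forms is the reduction of a family of forms on
$X^0$ which is nondegenerate until the final time. The Moser flows on all the
reduced spaces, including the singular one, therefore come from a single
Lipschitz vector field on $X^0$. At the final time they converge by the usual
energy bound for gradient flows.

Several ingredients come from earlier work. Constructing fibrations by circle
reduction goes back to Gross \cite{Gross} and Casta\~no-Bernard and Matessi
\cite{CBM}. Ruan \cite{Ruan} builds Lagrangian fibrations from gradient flows
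of a different kind. The gradient form of Moser's argument is standard; it is
applied to a singular reduced space, away from the singularity, in \cite{Au3}.
Our complete metric is of the type introduced by Carlson and Griffiths
\cite{CG}. The count of discs in Lemma~\ref{l:discs}, the computation of Chern
numbers in Section~\ref{s:main}, and the idea of deducing wall-crossing maps
from superpotentials are those of \cite{Au1,Au2,AAK}; we include proofs. Among
later papers, \cite{LL} relies on the construction of \cite{AAK}, while
\cite{EM} gives a different fibration for the three-dimensional negative
vertex. Yuan's example \cite{Yuan2} shows that an exact K\"ahler form on
$(\C^*)^2$ need not admit a smooth Lagrangian torus fibration, so behavior at
infinity does matter.

\subsection{A reader's guide}

Section \ref{s:syz} states the general Floer theory that we use, and Section
\ref{s:notations} introduces $X$ and $Y$. The fibration is constructed in
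Section \ref{s:fibration}, which contains the main new arguments. Theorems
\ref{thm:conic} and \ref{thm:main} are proved in Sections \ref{s:open} and
\ref{s:main}. From \cite{AAK} we assume only definitions.

\section{Review of the Floer-theoretic framework}\label{s:syz}

We write $d^cF=-\frac1{2\pi}dF\circ J$, so that
$dd^c=\frac i\pi\partial\bar\partial$. Let $\Lambda$ be the Novikov field over
$\C$, with parameter $T$ and valuation $\val$. A rank one local system is {\em
unitary} if its holonomies have valuation zero.

Let $(M,\omega)$ be a K\"ahler manifold and $D$ an anticanonical divisor of
nonnegative degree on every rational curve. Suppose that $\omega=dd^cK$ on
$M^0=M\setminus D$. In our examples $M$ is proper over an affine variety, or
is a ball in one, so the maximum principle confines holomorphic curves.

Let $L\subset M^0$ be a spin Lagrangian torus with vanishing Maslov class. A
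disc $u$ with boundary on $L$ has Maslov index $2\,u\cdot D$
\cite[Lemma 3.1]{Au1}. Denote by $\sz^\gamma$, $\gamma\in H_1(L;\Z)$, the
characters of the torus $H^1(L;\Lambda^*)$. We regard a unitary local system
$\nabla$ as the point
\begin{equation}\label{eq:chart}
\sz^\gamma=T^{\int_\gamma d^cK}\,\nabla(\gamma).
\end{equation}
This normalization absorbs the flux of Lagrangian isotopies. By Stokes'
theorem, the weight $T^{\omega(u)}\nabla(\partial u)$ of a disc in $M^0$ is
$\sz^{\partial u}$. If $u$ crosses $D$ once, at a point where $D=\{s=0\}$ and
$K+a\log|s|$ is smooth, then
\begin{equation}\label{eq:weight}
T^{\omega(u)}\nabla(\partial u)=T^a\,\sz^{\partial u}.
\end{equation}

We use two foundational facts, which also underlie Definition \ref{def:syz}.
They are due to Fukaya, Oh, Ohta and Ono \cite{FOOO} and Fukaya \cite{Fu}; see
\cite[\S4]{Tu} for formula \eqref{eq:wc}, and \cite{Yuan1} for a treatment in
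families that includes the superpotential.

\smallskip
\noindent{\bf (F1)} The holomorphic discs in $M^0$ define a curved $A_\infty$
deformation of $H^*(L)$, whose structure constants are series in their
weights. The discs in $M$ define a series $W_L$, the superpotential. If $L$
bounds no nonconstant disc in $M^0$, then the deformation is trivial, and
$W_L$ is the weighted count of stable discs of Maslov index~2 through a
generic point of $L$.

\smallskip
\noindent{\bf (F2)} A sufficiently short isotopy $\{L_t\}$ of such tori
identifies the $A_\infty$ algebras of its ends, up to isomorphism, after a
{\em wall-crossing} substitution
\begin{equation}\label{eq:wc}
\sz^\gamma\mapsto\sz^\gamma\exp\Bigl(\sum\nolimits_\beta
\langle c_\beta,\gamma\rangle\,\sz^{\partial\beta}\Bigr),
\qquad c_\beta\in H^1(L;\R).
\end{equation}
Here $\beta$ runs over nonempty sums of classes of nonconstant holomorphic
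discs in $M^0$ bounded by the $L_t$, with finitely many terms below each area
bound. The isomorphism is a series in the same monomials. The substitution
depends only on the geometry near these discs, and the reverse isotopy gives
its inverse. If the curvature in $M^0$ vanishes identically at one end, it
does so at the other, and the substitution then matches the two
superpotentials.

\smallskip
As in \cite[\S2 and Appendix A]{AAK}, the objects in Definition \ref{def:syz}
are the smooth fibers with unitary local systems. The moduli space containing
them is obtained by gluing tori $H^1(L;\Lambda^*)$ along the wall-crossing
maps of paths of smooth fibers, continued birationally. In our case it will be
the complement in $Y^0$ of the toric strata of codimension at least two. The
completion, here as in \cite{AAK}, fills in these strata.

\section{Notations and constructions}\label{s:notations}

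\subsection{The hypersurface}\label{ss:hyp}

Let $\omega_V$ be a complete toric K\"ahler form on $V$, with moment
polyhedron
$$\Delta_V=\{\zeta\in\R^n\mid\langle\sigma_i,\zeta\rangle+\varpi_i\ge0,\
1\le i\le r\},$$
where the $\sigma_i$ are the primitive generators of the rays of the fan. Let
$V^0=(\C^*)^n$ be the open orbit, $D_V$ its complement, and
$\xi=\Log(x)=(\log|x_j|)_j$. On $V^0$ we have $\omega_V=dd^cK_V$, where $K_V$
is a strictly convex function of $\xi$ whose gradient is the moment map. If
$s$ is a local equation of the $i$-th toric divisor near its open orbit, then
$K_V+\varpi_i\log|s|$ is smooth there. We translate $\Delta_V$ so that $0$ is
an interior point. Then $K_V$ has a critical point, so {\em $K_V$ is proper
and bounded below on $V^0$}.

The hypersurface $H$ is smooth and transverse to the toric strata. It is cut
out by a section of a line bundle $\mathcal L$, given on $V^0$ by a Laurent
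polynomial $f$ with set of exponents $A\subset\Z^n$. The components of
$\R^n\setminus\Log(H\cap V^0)$ are convex, and are distinguished by their {\em
order}: the vector of winding numbers of $f$ on a $T^n$-orbit over the
component, which is a lattice point of $\mathrm{Conv}(A)$ \cite{FPT}. The
order is also the gradient, on that component, of the convex function
$\mathcal R(\xi)$ obtained by averaging $\log|f|$ over orbits \cite{PR}.

That $H$ is {\em nearly tropical} means that its amoeba is close to the
tropical hypersurface dual to a unimodular triangulation of $\mathrm{Conv}(A)$
with vertex set $A$ \cite[\S3.1]{AAK}. We need only the consequence that there
is one component $C_\alpha$ of order $\alpha$ for each $\alpha\in A$, and no
others.

\subsection{The blowup}\label{ss:blowup}

Let $p:X\to V\times\C$ be the blowup, $p_V:X\to V$ the projection, $E$ the
exceptional divisor and $\tilde V$ the proper transform of $V\times0$. If $y$
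is the coordinate on $\C$, then $X\setminus\tilde V=\{yz=f(x)\}$, with $z$ in
the fiber of $\mathcal L$ over $x$. The form
$\Omega=d\log x_1\wedge\dots\wedge d\log x_n\wedge d\log y$ has polar divisor
$D=\tilde V\cup p_V^{-1}(D_V)$ and no zeros, and $X^0=X\setminus D$. On $X^0$
we regard $z$ as a function, and we often omit $p_V^*$ from the notation. The
circle acts by $(y,z)\mapsto(e^{i\theta}y,e^{-i\theta}z)$, with fixed locus
$\tilde H=\{y=z=0\}$.

Choose a Hermitian metric $\|\cdot\|$ on $\mathcal L$ and an $S^1$-invariant
cut-off function $\chi$ on $V\times\C$, equal to $1$ near $H\times0$. The
K\"ahler form of \cite[\S3.2]{AAK} is given off $E$ by
\begin{equation}\label{eq:omega}
\omega=p^*\omega_{V\times\C}+\epsilon\,dd^c(\chi\ell),\qquad
\ell=\tfrac12\log(\|f\|^2+|y|^2).
\end{equation}
There $\chi$ is supported in $U_H\times\{|y|\le\delta\}$, where $U_H$ is a
tube around $H$ thin enough to miss some $T^n$-orbit $O_\alpha$ over each
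$C_\alpha$. Of this support condition we use only that $\chi$ vanishes near
the tori
$$L_\alpha=O_\alpha\times\{\pi|y|^2=\epsilon\}\subset X^0,\qquad\alpha\in A.$$
We take $\epsilon$ so small that \eqref{eq:omega} is still K\"ahler with
$2\epsilon$ in place of $\epsilon$. Then
\begin{equation}\label{eq:half}
\omega\ge\tfrac12\,p^*\omega_{V\times\C}.
\end{equation}

Let $d_V$ be the distance in $V$ from a fixed $T^n$-orbit. We understand the
choices to be made so that, for some $T^n$-invariant Hermitian metric
$\|\cdot\|_0$ and for $F=\|f\|_0$,
\begin{equation}\label{eq:growth}
\bigl|\chi\ell-\log\max(F,|y|)\bigr|+\log^+\!F=O(1+d_V^2)
\end{equation}
uniformly for $y$ in bounded sets.

\begin{remark}\label{rmk:growth}
For compact $V$ the left side of \eqref{eq:growth} is always bounded. For
noncompact $V$, an invariant metric and a cut-off as in \cite{AAK}, the bound
holds as soon as the smooth function $(1-\chi)\ell$, or its gradient, or its
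Hessian, is bounded for bounded $y$.

Moreover, suppose that any choices at all as in \cite{AAK} make
\eqref{eq:omega} K\"ahler for some $\epsilon=\epsilon_0$. The metric on
$\mathcal L$ for which $f$ has norm $\exp(\chi\ell|_{y=0})$ has Chern form
less than $\omega_V/\epsilon_0$, by restriction to $\tilde V$. Averaging its
logarithm gives an invariant metric $\|\cdot\|_0$ with the same property. The
maximum principle in $y$ gives $\chi\ell|_{y=0}\le\pi\delta^2/2\epsilon_0$. So
the orbit averages of $\log F$ are bounded above, and $F$ is bounded by
Mahler's inequality \cite{Mahler}. With the metric $\|\cdot\|_0$ and
$\chi\equiv1$, the form \eqref{eq:omega} is K\"ahler for
$\epsilon\le\epsilon_0$; this is the uncut form also considered in
\cite[\S3.2]{AAK}. Now change $\chi$ on a compact set so that it vanishes near
each $O_\alpha\times\{\pi|y|^2\le\epsilon_0\}$. For small $\epsilon$ the
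result meets all our requirements.
\end{remark}

On $X^0$ we have $\omega=dd^cK$, where
$$K=K_V+\tfrac\pi2|y|^2+\epsilon(\chi\ell-\log|y|).$$
Let $\partial_s$ generate the action $(y,z)\mapsto(e^sy,e^{-s}z)$, and put
$\mu=\epsilon+\partial_sK$. This is the moment map:
$\iota_{\partial_\theta}\omega=-d\mu/2\pi$. Where $\chi\equiv1$,
\begin{equation}\label{eq:local}
K-K_V=\tfrac\pi2|y|^2+\tfrac\epsilon2\log(1+\|z\|^2),\qquad
\mu-\epsilon=\pi|y|^2-\frac{\epsilon\|z\|^2}{1+\|z\|^2}.
\end{equation}
In particular $K-K_V$ is smooth on $X\setminus\tilde V$. The function $\mu$
extends to $X$ with zero set $\tilde V$. For $x\notin H$ it is the area of the
disc of radius $|y|$ in $\{x\}\times\C$, so $\mu\ge\frac\pi2|y|^2$. It
increases strictly along $\partial_s$ away from $\tilde H$. Hence
$$(p_V,\mu):X^0\to V^0\times\R_+,\qquad\R_+=(0,\infty),$$
is proper and is the quotient map of the circle action. Finally, $\mu<\epsilon$
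on $\{y=0\}\setminus\tilde H$, and $\mu>\epsilon$ on
$\{z=0\}\setminus\tilde H$.

\subsection{The mirror}\label{ss:mirror}

Let $Y$ be the toric variety over $\Lambda$ with polyhedron
$\{(\xi,\eta)\mid\eta\ge\varphi(\xi)\}$, where $\varphi$ is the
tropicalization of $f$. Its rays are generated by $(-\alpha,1)$,
$\alpha\in A$. Let $v_0$ and $\bv_\alpha^m$ ($m\in\Z^n$) be the monomials of
weights $(0,1)$ and $(-m,-\langle\alpha,m\rangle)$. The ray $(-\alpha,1)$
defines a chart $Y_\alpha=(\Lambda^*)^n\times\Lambda$ with coordinates
$(\bv_\alpha,v_0)$. These charts cover $Y$ outside codimension two. They are
glued over $v_0\ne0$ by the rule that
\begin{equation}\label{eq:glue}
\bv^m:=v_0^{\langle\alpha,m\rangle}\,\bv_\alpha^m
\quad\text{does not depend on }\alpha.
\end{equation}
Choose $\alpha_i\in A$ minimizing $\langle\sigma_i,\cdot\rangle$, and set
$$w_0=T^\epsilon(v_0-1),\qquad Y^0=\{w_0\ne0\},\qquad
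W_0=w_0+\sum_{i=1}^rT^{\varpi_i}\bv_{\alpha_i}^{\sigma_i}.$$
Translating $\Delta_V$ changes $W_0$ by a toric automorphism fixing $v_0$, so
our normalization of $\Delta_V$ is harmless.

\section{The Lagrangian torus fibration}\label{s:fibration}

Both of our flows are of the following kind. Suppose that
$\omega_t=dd^c(G-t\psi)$ is K\"ahler for $0\le t\le1$, and define a vector
field $Z_t$ by $\iota_{Z_t}\omega_t=d^c\psi$. By Cartan's formula, wherever
the flow exists it pulls back $d^c(G-t\psi)$ to $d^cG$ plus an exact form. So
it pulls back $\omega_t$ to $\omega_0$ and preserves the periods of these
primitives. Also
\begin{equation}\label{eq:energy}
d\psi(Z_t)=2\pi\,\omega_t(Z_t,JZ_t)\ge0.
\end{equation}

\subsection{Sending the toric divisors to infinity}

Add a constant to $K_V$ so that $K_V\ge4$, and put $\rho=\log K_V$. Then
\begin{equation}\label{eq:rho}
-dd^c\rho=d\rho\wedge d^c\rho-\omega_V/K_V
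\ \ge\ d\rho\wedge d^c\rho-\tfrac14\omega_V.
\end{equation}

\begin{lemma}\label{l:cusp}
The form $\hat\omega=\omega-dd^c\rho$ is K\"ahler on $X^0$. There is an
$S^1$-equivariant diffeomorphism $\Theta$ of $X^0$, isotopic to the identity,
with $\Theta^*\hat\omega=\omega$ and $\mu\circ\Theta=\mu$.
\end{lemma}

\begin{proof}
Take $G=K$ and $\psi=\rho$ above. By \eqref{eq:half} and \eqref{eq:rho},
$\omega_t\ge\frac12\omega+t\,d\rho\wedge d^c\rho$. Since $\rho$ is pulled back
from $V^0$, every $\omega_t$ has moment map $\mu$, and
$\omega_t(Z_t,\partial_\theta)=d^c\rho(\partial_\theta)=0$. Thus the invariant
field $Z_t$ preserves $\mu$. From \eqref{eq:energy} we get
$d\rho(Z_t)\ge t\,d\rho(Z_t)^2$, that is,
$$0\le d\rho(Z_t)\le1/t.$$
Along an integral curve, $\rho$ therefore does not increase in backward time,
and increases by at most $\log(1/t_1)$ after any time $t_1>0$. As $(\rho,\mu)$
is proper on $X^0$, every integral curve extends to all of $[0,1]$. Let
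$\Theta$ be the time one map.
\end{proof}

Near $L_\alpha$ the field $Z_t$ is invariant under the torus $T^{n+1}$ acting
on $V\times\C$. It tends to zero on compact sets as the constant added to
$K_V$ tends to infinity. We fix this constant so large that each $L_\alpha$
flows through $T^{n+1}$-orbits near which $\chi$ vanishes.

\subsection{The reduced spaces}

The function $\log|f|-\chi\ell|_{y=0}$ is smooth on $V^0$; let $h$ be its
average over $T^n$. Restricting \eqref{eq:half} to $\tilde V$ and averaging
gives $\omega_V-\epsilon\,dd^ch\ge\frac12\omega_V$. For $\lambda>0$ write
$$b=b(\lambda)=\max(\lambda-\epsilon,0),\qquad
c=c(\lambda)=\max(\epsilon-\lambda,0),$$
and define
$$\Phi_\lambda=K_V-\rho-ch,\qquad
\tilde\psi_\lambda=K-K_V+ch-b\log|y|-c\log|z|.$$
The first is a $T^n$-invariant function on $V^0$. The second is smooth near
$\mu^{-1}(\lambda)$, where $\hat\omega=dd^c(\Phi_\lambda+\tilde\psi_\lambda)$.
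Its restriction to $\mu^{-1}(\lambda)$ descends to a continuous function
$\psi_\lambda$ on $V^0$. This function is smooth on the set $V_\lambda$ of
free orbits, which is $V^0$ if $\lambda\ne\epsilon$ and $V^0\setminus H$ if
$\lambda=\epsilon$.

Let $g_*$ be the metric on $V^0$ defined by the positive $(1,1)$-form
$\omega_*=\frac14\omega_V+d\rho\wedge d^c\rho$. It is complete, because $\rho$
is proper and has bounded gradient. Let $d_*$ be the distance from a base
point.

\begin{lemma}\label{l:reduced}
The reduction of $\hat\omega$ at level $\lambda$ is
$dd^c(\Phi_\lambda+\psi_\lambda)$ on $V_\lambda$. This form and
$dd^c\Phi_\lambda$ are both at least $\omega_*$. Moreover
$|\psi_\lambda|=O(1+d_*^2)$, locally uniformly in $\lambda$.
\end{lemma}

\begin{proof}
We have $\partial_s\tilde\psi_\lambda=\mu-\lambda$. So at a point of
$\mu^{-1}(\lambda)\setminus\tilde H$, the forms $d\tilde\psi_\lambda$ and
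$p_V^*d\psi_\lambda$ both vanish on
$\ker dp_V=\langle\partial_s,\partial_\theta\rangle$. They also agree on the
tangent space of the level set. Hence they are equal, and
\begin{equation}\label{eq:descend}
d^c\tilde\psi_\lambda=p_V^*d^c\psi_\lambda
\quad\text{at the points of }\mu^{-1}(\lambda)\setminus\tilde H.
\end{equation}
Restricting to the level set and differentiating gives the reduced form. The
$\hat\omega$-orthogonal complement of $\ker dp_V$ is a complex subspace
tangent to the level set, and $\hat\omega\ge p_V^*\omega_*$ by \eqref{eq:half}
and \eqref{eq:rho}. So the reduced form is at least $\omega_*$. The same holds
for $dd^c\Phi_\lambda$, because $0\le c\le\epsilon$.

It suffices to bound $\psi_\lambda(x)$ for $x\notin H$. On the fiber over $x$,
$$\tilde\psi_\lambda=\tfrac\pi2|y|^2+\epsilon\chi\ell-\lambda\log|y|
-c\,(\log|f|-h).$$
Its minimum is $\psi_\lambda(x)$, and is attained at some
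$|y|\le R:=\max(1,\sqrt{2\lambda/\pi})$. Averaging \eqref{eq:growth} at $y=0$
gives $\log|f|-h=\log F+O(1+d_V^2)$. Up to an error $O(1+d_V^2)$, therefore,
$\psi_\lambda(x)$ is the infimum over $0<|y|\le R$ of
$$(\epsilon-c)\log\frac{\max(F,|y|)}{|y|}+c\log\frac{\max(F,|y|)}F
-b\log|y|.$$
This expression is at least $-b\log R$. It is at most $\epsilon\log^+\!F$ at
$|y|=1$ if $\lambda\ge\epsilon$, and at $|y|=\min(F,1)$ if $\lambda<\epsilon$.
We conclude by \eqref{eq:growth}, since $d_V\le2d_*+O(1)$.
\end{proof}

\subsection{Flowing to the toric forms}

\begin{proposition}\label{p:flow}
There is a homeomorphism $(x,\lambda)\mapsto(\Psi_\lambda(x),\lambda)$ of
$V^0\times\R_+$ with the following properties. Each $\Psi_\lambda$ is
homotopic to the identity, and restricts to a diffeomorphism of $V_\lambda$
which pulls back $dd^c\Phi_\lambda$ to the reduced form. The map
$\Psi_\epsilon$ fixes $H\cap V^0$ pointwise. Away from $H\times\{\epsilon\}$,
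the homeomorphism is smooth on each of the two halves $\lambda\ge\epsilon$ and
$\lambda\le\epsilon$.
\end{proposition}

\begin{proof}
On $V_\lambda$ put
$\omega_{t,\lambda}=dd^c(\Phi_\lambda+(1-t)\psi_\lambda)\ge\omega_*$, and
define $Z_{t,\lambda}$ by
$\iota_{Z_{t,\lambda}}\omega_{t,\lambda}=d^c\psi_\lambda$. We show that its
time one map has the stated properties.

\smallskip
{\bf Step 1: integral curves do not escape.} By \eqref{eq:energy}, an integral
curve $x(t)$ satisfies
$2\pi|\dot x|_{g_*}^2\le\frac d{dt}\psi_\lambda(x(t))$. Write
$r(t)=d_*(x(t))$. The Cauchy--Schwarz inequality and Lemma \ref{l:reduced}
give
\begin{equation}\label{eq:holder}
\mathrm{dist}_{g_*}(x(t),x(t'))^2\le C|t-t'|\,\bigl(1+r(t)^2+r(t')^2\bigr),
\end{equation}
with $C$ locally uniform in $\lambda$. If $C|t-t'|\le\frac14$, the triangle
inequality yields $r(t')^2\le5r(t)^2+1$. Iterating, we see that the integral
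curves which meet a given compact subset of $V^0$ stay in a larger compact
subset. By \eqref{eq:holder} they are uniformly H\"older continuous. In
particular, for $\lambda\ne\epsilon$ the flow exists on $[0,1]$ in both
directions.

\smallskip
{\bf Step 2: the flows fit together.} For $t<1$ consider on $X^0$ the positive
$(1,1)$-form and the $1$-form
\begin{align*}
\tilde\omega_t&=(1-t)\,\hat\omega
+t\bigl(\omega_V-dd^c\rho-c(\mu)\,dd^ch\bigr),\\
\vartheta&=d^c(K-K_V)+c(\mu)\,d^ch-b(\mu)\,d^c\log|y|-c(\mu)\,d^c\log|z|.
\end{align*}
Both are locally Lipschitz. The only terms to check are $b(\mu)/y$ and
$c(\mu)/z$ near $\tilde H$. Where $\mu>\epsilon$, formula \eqref{eq:local}
gives $|z|=O(|y|)$, hence $\mu-\epsilon=O(|y|^2)$ and $d\mu=O(|y|)$. Thus
$b(\mu)/y$, extended by zero, is continuous and has bounded differential
wherever it is nonzero. It is therefore Lipschitz. The other term is treated
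in the same way. We also see that $\vartheta$ vanishes at the points of
$\tilde H$.

Define a locally Lipschitz, $S^1$-invariant vector field $\tilde Z_t$ on $X^0$
by $\iota_{\tilde Z_t}\tilde\omega_t=\vartheta$. It vanishes on $\tilde H$.
Elsewhere on $\mu^{-1}(\lambda)$ we have $\vartheta=p_V^*d^c\psi_\lambda$ by
\eqref{eq:descend}. So $\tilde Z_t$ is $\hat\omega$-orthogonal to $\ker dp_V$,
preserves $\mu$, and projects to $Z_{t,\lambda}$. By uniqueness of integral
curves, $\tilde H$ and its complement are invariant. By Step 1 and the
properness of $(p_V,\mu)$, the flow exists in both directions on $[0,1)$. It
descends to homeomorphisms of $V^0\times\R_+$. By \eqref{eq:holder} these
converge locally uniformly, as $t\to1$, to a continuous map
$(x,\lambda)\mapsto(\Psi_\lambda(x),\lambda)$.

\smallskip
{\bf Step 3: the singular level.} By \eqref{eq:local}, $\psi_\epsilon$
vanishes on $H$ and is positive on a punctured neighborhood of $H$. Since
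$\psi_\epsilon$ is nondecreasing along integral curves, no curve in
$V_\epsilon$ can tend to $H$ as $t\to1$. Conversely, the integral curve
through a point of $V_\epsilon$ at $t=1$ exists for a short time backwards,
and then continues in $V_\epsilon$ to $t=0$ by Step 2. So the flow of
$Z_{t,\epsilon}$ on $V_\epsilon$ exists on $[0,1]$ in both directions.

Each $\Psi_\lambda$ is thus a bijection of $V^0$, and invariance of domain
shows that we have a homeomorphism. The smoothness statement follows from
smooth dependence of flows on parameters.
\end{proof}

\subsection{The fibration on $X^0$}\label{ss:pi}

Define
$$\pi=\bigl(\Log\circ\Psi_\mu\circ p_V\circ\Theta,\ \mu\bigr):
X^0\to\R^n\times\R_+.$$
This map is continuous and proper. Away from $\tilde H$ it is a submersion on
each of $\{\mu\ge\epsilon\}$ and $\{\mu\le\epsilon\}$. Its fibers are
Lagrangian, since $T^n$-orbits are Lagrangian for $dd^c\Phi_\lambda$.

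The singular fibers are those which meet $\tilde H$, and they lie exactly over
$\Log(H\cap V^0)\times\{\epsilon\}$. Every other fiber is a principal circle
bundle over a $T^n$-orbit, trivialized by $\arg y$ or $\arg z$, and so is a
smooth torus. We frame it by $\partial_\theta$ and lifts of the invariant
frame of the orbit. This gives spin structures which vary continuously with
the fiber.

Each $L_\alpha$ is a fiber of $\pi$, with its product framing. Indeed,
$\Theta(L_\alpha)$ is a product torus near which $\chi=0$, so $\psi_\epsilon$
is constant and $\Psi_\epsilon$ is the identity near its projection. Finally,
$\Omega$ has constant phase on $L_\alpha$, and the set of smooth fibers is
connected. Hence all smooth fibers have vanishing Maslov class.

\section{SYZ mirror symmetry for the conic bundle}\label{s:open}

Let $\gamma_0$ be the class of an $S^1$-orbit in a smooth fiber, and put
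$q=\sz^{\gamma_0}$. At level $\lambda$ we have
$\int_{\gamma_0}d^cK=\lambda-\epsilon$, so unitary local systems have
$\val q=\lambda-\epsilon$.

\begin{lemma}\label{l:zero}
A nonconstant holomorphic disc in $X^0$ bounded by a smooth fiber $L$ at level
$\lambda$ has weight $q^k$, where $k(\lambda-\epsilon)>0$. There is no such
disc if $L$ lies at level $\epsilon$, or is close enough to a smooth fiber at
that level.
\end{lemma}

\begin{proof}
The kernel of $H_1(L)\to H_1(V^0)$ is generated by $\gamma_0$. So the disc has
boundary $k\gamma_0$ for some $k$, and its area is $k(\lambda-\epsilon)>0$. On
the fibers in the second statement, $y$ and $z$ do not vanish. Their winding
numbers along the boundary are $k$ and $-k$, and both are nonnegative by the
argument principle. This forces $k=0$, a contradiction.
\end{proof}

By (F2), a short path of fibers in the half-space $\pm(\lambda-\epsilon)>0$
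has a wall-crossing map of the form
\begin{equation}\label{eq:wcq}
\sz^\gamma\mapsto\sz^\gamma\,g_\gamma,\qquad
g_\gamma\in1+q^{\pm1}\,\C[[q^{\pm1}]],
\end{equation}
where we use series in $q$ for the upper sign and in $q^{-1}$ for the lower.
Such substitutions form a group. They converge on the whole domain
$\pm\val q>0$, where they preserve valuations. The $A_\infty$ structures and
isomorphisms are power series in the same variable, so they converge there
too. We may therefore compose them along any path in the half-space. Since
every fiber can be joined to one without discs, {\em all smooth fibers are
unobstructed for all unitary local systems, with Floer algebra isomorphic to
the undeformed one}.

For $m\in\Z^n$ let $\gamma_m\in H_1(L_\alpha)$ be the corresponding loop in
$O_\alpha$, with $y$ constant. We identify $H^1(L_\alpha;\Lambda^*)$ with
$Y_\alpha\cap Y^0$ by setting
$$\bv_\alpha^m=\sz^{\gamma_m},\qquad v_0=1+q,\qquad\text{so that }
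w_0=T^\epsilon q.$$

For a primitive vector $\sigma\in\Z^n$, let
$V^\sigma\cong\C\times(\C^*)^{n-1}$ be the toric variety with the single ray
$\sigma$. Choose $\alpha_\sigma\in A$ minimizing
$\langle\sigma,\cdot\rangle$, and put
$$X^\sigma=\{yz'=x^{-\alpha_\sigma}f\}\subset V^\sigma\times\C^2.$$
This contains $X^0$, via $z'=x^{-\alpha_\sigma}z$.

\begin{lemma}\label{l:discs}
Consider holomorphic discs bounded by $L_\alpha$ and passing through a generic
point of it.
\begin{enumerate}
\item In $p_V^{-1}(V^0)$, exactly one disc has intersection number $1$ with
$\tilde V$. Its weight is $w_0$.
\item In $X^\sigma$, the discs with intersection number $1$ with
$X^\sigma\setminus X^0$ satisfy
$\sum_u\sz^{\partial u}=
v_0^{\langle\alpha-\alpha_\sigma,\sigma\rangle}\,\bv_\alpha^\sigma$.
\end{enumerate}
All these discs are regular and count positively.
\end{lemma}

\begin{proof}
We use that the standard disc bounded by a product torus in
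$\C\times(\C^*)^j$ is regular, and positive for the product framing
\cite{Cho,CO}.

(1) The projection to $V^0$ is constant by the maximum principle. So the disc
is the standard one in $\{x\}\times\C$, with area $\epsilon$ and boundary
$\gamma_0$.

(2) Choose coordinates with $\sigma=(1,0,\dots,0)$, and put
$f'=x^{-\alpha_\sigma}f$. After reparametrization, the projection to
$V^\sigma$ is the standard disc $\bar u(\zeta)=(r_1\zeta,x_2,\dots,x_n)$. By
the argument principle, $f'\circ\bar u$ has
$k=\langle\alpha-\alpha_\sigma,\sigma\rangle$ zeros in the unit disc. As $f'$
is reduced, they are simple for $(x_2,\dots,x_n)$ outside a proper subvariety,
which cannot contain a real torus orbit.

A lift of $\bar u$ is a holomorphic function $y$ which divides $f'\circ\bar u$
and has the prescribed constant modulus on the boundary. So $y$ is a constant
multiple of the Blaschke product of a subset of the $k$ zeros, and the point
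constraint fixes the constant. A subset with $j$ elements gives the boundary
class $\gamma_\sigma+j\gamma_0$. Summing over subsets gives
$(1+q)^k\bv_\alpha^\sigma$.

The zeros being simple, a lift $u$ avoids $\{y=z'=0\}$. Hence
$\partial_\theta$ trivializes $\ker dp_V$ along $u$, and there is an exact
sequence of Cauchy--Riemann problems
$$0\to(\underline\C,\underline\R)\to(u^*TX^\sigma,TL_\alpha)
\to(\bar u^*TV^\sigma,TO_\alpha)\to0,$$
compatible with the framings. The outer terms are regular and do not depend on
the lift. So every lift is regular, and has the same sign as the lift with $y$
constant, which is a standard disc.
\end{proof}

\begin{proposition}\label{p:glue}
The wall-crossing map of any path of smooth fibers from $L_\alpha$ to
$L_{\alpha'}$ is the transition map between the charts $Y_\alpha$ and
$Y_{\alpha'}$.
\end{proposition}

\begin{proof}
The smooth fibers at level $\epsilon$ lie over the connected sets
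$C_{\alpha''}\times\{\epsilon\}$, near which there are no discs. Inserting
detours to the $L_{\alpha''}$, we may assume that all discs occur on one side
of that level. Transport along the path preserves $\gamma_0$ and the
projection to $H_1(V^0)$. By \eqref{eq:wcq}, the map thus has the form
$$q'=g(q),\qquad\bv_{\alpha'}^m=g_m(q)\,\bv_\alpha^m,$$
for Laurent series $g,g_m$ in $q$ or in $q^{-1}$. Applying (F2) along the path
with $M=p_V^{-1}(V^0)$, and using Lemma \ref{l:discs}(1), we get $q'=q$.

Fix a vertex $\alpha_0$ of $\mathrm{Conv}(A)$. The vectors $\sigma$ with
$\langle\sigma,\alpha''-\alpha_0\rangle>0$ for all other $\alpha''\in A$ form
a nonempty open cone. It contains a basis $e_1,\dots,e_n$ of $\Z^n$: extend a
primitive vector $e_1$ of the cone to a basis, and add large multiples of
$e_1$ to the other vectors. In the corresponding coordinates,
$x^{-\alpha_0}f$ is a polynomial, equal to a nonzero constant on the zero set
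of $P=x_1\cdots x_n$. Therefore
$$X'=\{yz'=x^{-\alpha_0}f\}\subset\C^{n+2}$$
is smooth, and $X^0$ is the complement of the anticanonical divisor $\{P=0\}$.

Let $Q$ be the squared norm on $\C^{n+2}$. Choose $R,a>0$ so that the tori of
the path lie in $\{Q<R,\ |P|>2a\}$. By the maximum principle for $Q$ and
$1/P$, so do all the discs they bound in $X^0$. Let $M=X'\cap\{Q<R\}$. For
large $N$, the function $K+N\log|P/a|$ exceeds $Q+1$ on $M\cap\{|P|=2a\}$ and
is less than $Q-1$ on $M\cap\{|P|=a/2\}$. Taking the regularized maximum
\cite[I.5.18]{Dem} of this function and $Q$ in between, we obtain a smooth
strictly plurisubharmonic function on $M$, equal to $Q$ for $|P|\le a/2$ and
to $K+N\log|P/a|$ for $|P|\ge2a$.

Its K\"ahler form agrees with $\omega$ near the tori and their discs of index
zero, so the wall-crossing map in $M$ is the same as in $X^0$. By
\eqref{eq:weight} and Lemma \ref{l:discs}(2), the superpotential of $L_\alpha$
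in $M$ is
$$T^N\sum_{j=1}^n(1+q)^{\langle\alpha-\alpha_0,e_j\rangle}\,
\bv_\alpha^{e_j},$$
and similarly for $L_{\alpha'}$. These match by (F2). Comparing the
coefficients of $\bv_\alpha^{e_j}$ gives
$g_{e_j}=(1+q)^{\langle\alpha-\alpha',e_j\rangle}$, which is \eqref{eq:glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
By Proposition \ref{p:glue}, the tori $H^1(L_\alpha;\Lambda^*)$ glue to
$\bigcup_\alpha Y_\alpha\cap Y^0$. Let $L=\pi^{-1}(\xi,\lambda)$ be a smooth
fiber and $\nabla$ a unitary local system. We have seen that $(L,\nabla)$ is
unobstructed and torus-like. If $\lambda=\epsilon$, a path without discs joins
$L$ to some $L_\alpha$. Otherwise we join them through the half-space
containing $L$, and \eqref{eq:wcq} converges at $(L,\nabla)$ because
$\val q=\lambda-\epsilon$. In both cases $(L,\nabla)$ is identified with a
point of $Y_\alpha\cap Y^0$. By Proposition \ref{p:glue}, the resulting point
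of $Y^0$ does not depend on the path.

We check that distinct objects give distinct points. The maps above are
injective on the local systems of a given fiber, and $\val q$ determines
$\lambda$, so we need only recover $\xi$. Let $\gamma\in H_1(L)$ be the lift
of $m\in H_1(V^0)$ along which $y$ (if $\lambda\ge\epsilon$) or $z$ (if
$\lambda<\epsilon$) has winding number zero. Our flows preserve periods, so
$\int_\gamma d^cK=\langle m,d\Phi_\lambda(\xi)\rangle$. On $L_\alpha$ these
two lifts are $\gamma_m$ and $\gamma_m+\langle\alpha,m\rangle\gamma_0$.

For $\lambda\ne\epsilon$ it follows that $\val\bv=d\Phi_\lambda(\xi)$, which
determines $\xi$ by strict convexity. For $\lambda=\epsilon$ and
$\xi\in C_\alpha$ we get $\val\bv_\alpha=d\Phi_\epsilon(\xi)$. If $v_0=0$,
the point lies in only one chart, and this suffices. If $v_0\ne0$, put
$a=\val v_0\ge0$. Then $\val\bv=d(\Phi_\epsilon+a\mathcal R)(\xi)$, and
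$\Phi_\epsilon+a\mathcal R$ is again strictly convex.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

We first check that every rational curve $C\subset X$ has $D\cdot C>0$. With
$C'=(p_V)_*C$ we have
$$D\cdot C=c_1(V)\cdot C'+\tilde V\cdot C.$$
If $C\subset\tilde V$, the last term is $-H\cdot C'$, because $\tilde V+E$ is
the divisor of $y$. The sum is then positive by Assumption \ref{ass:pos}.
Otherwise both terms are nonnegative. The first is positive unless $C$ is a
fiber of $E$, and then the second is positive.

Thus Section \ref{s:syz} applies with $M=X$. Stable discs of index zero lie in
$X^0$, so the wall-crossing maps and the moduli space are those of Theorem
\ref{thm:conic}. By (F2), it suffices to compute the superpotential of each
$L_\alpha$.

Every nonconstant component of a stable disc bounded by $L_\alpha$ contributes
at least $2$ to the Maslov index. A rational curve through a point of
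$L_\alpha$ has constant $y\ne0$, so it is a curve in $V$ which meets $V^0$. It
meets $D_V$ at least twice, since every algebraic map $\C\to(\C^*)^n$ is
constant, and so it contributes at least $4$. Hence the stable discs of index
$2$ are smooth discs which meet a single component of $D$ once.

Those which meet $\tilde V$ lie in $p_V^{-1}(V^0)$, and contribute $w_0$ by
Lemma \ref{l:discs}(1). Those which meet the preimage of the $i$-th toric
divisor lie in $p_V^{-1}(V^{\sigma_i})\setminus\tilde V=X^{\sigma_i}$. Since
$K-K_V$ is smooth there, \eqref{eq:weight} holds for them with $a=\varpi_i$.
By Lemma \ref{l:discs}(2) and \eqref{eq:glue},
$$W_{L_\alpha}=w_0+\sum_{i=1}^rT^{\varpi_i}\,
v_0^{\langle\alpha-\alpha_i,\sigma_i\rangle}\,\bv_\alpha^{\sigma_i}
=w_0+\sum_{i=1}^rT^{\varpi_i}\,\bv_{\alpha_i}^{\sigma_i}=W_0.$$
This proves the theorem. \qed

\end{document}
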